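# Uniqueness of the Ising BP Fixed Point: A Short Proof via Fisher Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Polyanskiy proved that the belief propagation (BP) recursion for the Ising model on a Galton–Watson tree has at most one non-trivial symmetric fixed point, and that all non-trivial symmetric initializations have the same limit. We give a short, self-contained proof for all degree distributions, temperatures and surveys. We compare channels by their Fisher information rather than by degradation. In this comparison, the convexity of $1/x$ gives a stringy tree inequality with an explicit, uniform gap, and the theorem reduces to iterating a scalar map $a\mapsto a+\gamma a(1-a)$. At positive temperature, the proof also shows that a non-trivial fixed point is approached exponentially fast.

## I. Main result and motivation

A probability distribution $\mu$ on $(-\infty,+\infty]$ is *symmetric* if $\mu[E]=\int e^{-r}\mathbf 1\{-r\in E\}\,d\mu(r)$ for all Borel $E\subseteq\mathbb R$. The point mass $\delta_0$ is called *trivial*. Fix a crossover probability $\delta\in[0,1]$, a degree distribution $P_d$ on $\{0,1,2,\dots\}$, and a symmetric survey distribution $\mu_s$, possibly trivial. The BP operator sends a symmetric $\mu$ to the law $\mathcal Q\mu$ of

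$$
S+\sum_{u=1}^d Z_uF_\delta(R_u),\qquad F_\delta(r)=2\tanh^{-1}\Big((1-2\delta)\tanh\frac r2\Big),
$$

where $S\sim\mu_s$, $d\sim P_d$, $R_u\sim\mu$ and $Z_u\sim(-1)^{\mathrm{Ber}(\delta)}$ are independent. We prove the main theorem of [1].

**Theorem 1.** *Exclude the case in which $\mu_s=\delta_0$, $d=1$ a.s. and $\delta\in\{0,1\}$, where $\mathcal Q$ is the identity. Then $\mathcal Q$ has at most one non-trivial symmetric fixed point. For every non-trivial symmetric $\mu$, the iterates $\mathcal Q^h\mu$ converge weakly to that fixed point if it exists, and to $\delta_0$ otherwise.*

The proof uses no result from [1] or from the theory of channel comparison.

### A. The recursion in terms of magnetizations

Let $R\sim\mu$ be symmetric and let $\xi$ be an independent uniform sign. We call $X=\xi\tanh(R/2)$ the *magnetization* of $\mu$. Its law is even and supported in $[-1,1]$. If $x=\tanh(r/2)$, then $e^{-r}=(1-x)/(1+x)$. Symmetry of $\mu$ therefore says that

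$$
\mathbb E\,f(\tanh(R/2))=\mathbb E[(1+X)f(X)] \tag{1}
$$

for all bounded or non-negative $f$.

Conversely, (1) defines a symmetric $\mu$ from any even law on $[-1,1]$. This bijection is weakly continuous, because $(1+x)f(x)$ extends continuously to $[-1,1]$ when $f$ is bounded and continuous on $(-1,1]$. The even laws form a compact set, so the bijection is a homeomorphism and the symmetric distributions form a compact set too.

*Edges.* For $\lambda\in[0,1]$, let $D_\lambda\mu$ be the symmetric distribution with magnetization $\lambda X$. Put $\kappa=1-2\delta=\mathbb EZ$ and $\theta=|\kappa|$. By (1) and the evenness of $X$,

$$
\mathbb E\,f\big(\tanh(ZF_\delta(R)/2)\big)=\mathbb E[(1+X)f(\kappa ZX)]=\mathbb E[(1+ZX)f(\kappa X)]=\mathbb E[(1+\kappa X)f(\kappa X)].
$$

Thus $ZF_\delta(R)\sim D_\theta\mu$, and

$$
\mathcal Q\mu=\sum_{n\ge0}P_d(n)\;\mu_s*(D_\theta\mu)^{*n}. \tag{2}
$$

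In particular, $\mathcal Q$ is weakly continuous.

*Sums.* Let $X,Y$ be independent magnetizations of $\mu,\tau$, and put $W=(X+Y)/(1+XY)$, with $0/0=0$. Use (1), the addition formula for $\tanh$, and the identity $(1+X)(1+Y)=(1+XY)(1+W)$. They show that $\mu*\tau$ is symmetric and that its magnetization $V$ satisfies

$$
\mathbb E f(V)=\mathbb E[(1+XY)f(W)]. \tag{3}
$$

### B. Previous work

The equation $\mathcal Q\mu=\mu$ governs broadcasting on trees and the two-community stochastic block model. Mossel, Neeman and Sly [2] proved uniqueness at large signal-to-noise ratio. Abbe, Cornacchia, Gu and Polyanskiy [3] widened the range and treated general surveys. Yu and Polyanskiy [1] settled all cases, and theirs is the only complete proof we know of. See [4] for partial results on the Potts model and [5] for a recent algorithmic application.

Our strategy comes from [1]: bound one distribution from below by a noisy copy $D_\lambda\nu$ of another, and show that BP improves $\lambda$. This resembles the classical uniqueness argument for monotone concave operators [6]. As in [1], the improvement comes from sharpening the stringy tree lemma of Evans, Kenyon, Peres and Schulman [7].

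The comparison we use is a version of the less noisy order, in the $\chi^2$ form of Makur and Polyanskiy [8]. That BP preserves the less noisy order was shown in [9] and applied to broadcasting on trees in [10]. Our contribution is the uniform gap that the stringy tree inequality has in this order (Proposition 6 and Theorem 4), and the short proof that results.

### C. Organization

Section II states two properties of $\mathcal Q$ and deduces Theorem 1 from them. Section III proves the two properties. Section IV records the rate of convergence.

## II. Proof ideas and outline

Unless stated otherwise, assume $0<\theta<1$, and put

$$
\eta=(1-\theta^2)^2 .
$$

The values $\theta\in\{0,1\}$ are handled directly at the end of the proof of Theorem 1.

**Definition 2.** The *Fisher curve* of a symmetric $\mu$ with magnetization $X$ is

$$
J(t;\mu)=\mathbb E\frac{X^2}{1+tX}=\mathbb E\frac{X^2}{1-t^2X^2},\qquad |t|<1 .
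$$

Let $m(\mu)=J(0;\mu)=\mathbb EX^2$, which is positive exactly when $\mu$ is non-trivial. Write $\nu\preceq\mu$ if $J(t;\nu)\le J(t;\mu)$ for all $|t|\le\theta$.

The two expressions for $J$ agree because $X$ is even. To explain the name, send a $\pm1$ spin of mean $t$ through the channel whose log-likelihood ratio has law $\mu$. Then $J(t;\mu)$ is the Fisher information about $t$ in the output.

The curve is affine and weakly continuous in $\mu$, and has the following elementary properties.

- **(a)** $m(\mu)\le J(t;\mu)\le 1/(1-t^2)=J(t;\delta_{+\infty})$.
- **(b)** $J(t;D_\lambda\mu)=\lambda^2J(\lambda t;\mu)\le\lambda^2J(t;\mu)$.
- **(c)** If $0\le\lambda\le\lambda'\le1$ and $|t|\le\theta$, then $J(t;D_{\lambda'}\mu)-J(t;D_\lambda\mu)\le(\lambda'^2-\lambda^2)/\eta$. Indeed, the derivative of $ax^2/(1-at^2x^2)$ in $a\in[0,1]$ is at most $1/\eta$.
- **(d)** If $J(\cdot\,;\mu_h)$ converges pointwise on $[-\theta,\theta]$, then $\mu_h$ converges weakly, and the limiting curve determines the limit. This follows from compactness, because the Taylor coefficients of $J$ at $0$ are the even moments of $X$, which determine its law.

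We need two facts about $\mathcal Q$. The first is monotonicity.

**Proposition 3.** *If $\nu\preceq\mu$, then $\mathcal Q\nu\preceq\mathcal Q\mu$.*

The second says that noise applied before a BP step costs less than the same noise applied after it.

**Theorem 4.** *For all symmetric $\mu$, all $\lambda\in[0,1]$ and all $|t|<1$,*

$$
J(t;\mathcal QD_\lambda\mu)\ \ge\ J(t;D_\lambda\mathcal Q\mu)+c(\mu)\,\lambda^2(1-\lambda^2),
$$

*where*

$$
c(\mu)=\begin{cases}m(\mu_s)\,\mathbb E[\eta^d]&\text{if }\mu_s\ne\delta_0,\\[2pt] \theta^4m(\mu)^2\,\mathbb E[\eta^d\mathbf 1\{d\ge2\}]&\text{if }\mu_s=\delta_0.\end{cases}
$$

**Proof of Theorem 1.** It is enough to find one symmetric $\mu^*$ such that $\mu_h=\mathcal Q^h\mu\to\mu^*$ for every non-trivial symmetric $\mu$. Then $\mu^*$ is a fixed point by continuity, and any non-trivial symmetric fixed point equals $\mu^*$ because its orbit is constant.

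*The case $0<\theta<1$.* Let $\nu_h=\mathcal Q^h\delta_{+\infty}$. By (a) and Proposition 3, we have $\nu_{h+1}\preceq\nu_h$ and $\mu_h\preceq\nu_h$. By (d), $\nu_h$ converges to some $\mu^*$, and $m(\nu_h)\downarrow m(\mu^*)$. If $\mu^*=\delta_0$, then $m(\mu_h)\le m(\nu_h)\to0$ and we are done.

Suppose $\mu^*\ne\delta_0$, and put $c=c(\mu^*)$, so that $c\le c(\nu_h)\le1$. We have $c>0$. Otherwise $\mu_s=\delta_0$ and $d\le1$ a.s., so (2) gives $m(\nu_{h+1})\le\theta^2m(\nu_h)$, which forces $\mu^*=\delta_0$.

Define $\lambda_h\in(0,1)$ by

$$
\lambda_0^2=\eta\,m(\mu),\qquad \lambda_{h+1}^2=\lambda_h^2+\eta c\,\lambda_h^2(1-\lambda_h^2). \tag{4}
$$

This sequence increases to $1$. We claim that $D_{\lambda_h}\nu_h\preceq\mu_h$ for all $h$.

Let $|t|\le\theta$. For $h=0$, property (c) with $\lambda=0$ and property (a) give

$$
J(t;D_{\lambda_0}\nu_0)\le\lambda_0^2/\eta=m(\mu)\le J(t;\mu).
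$$

If the claim holds for $h$, then Proposition 3, Theorem 4 and (c), in this order, give

$$
\begin{aligned}
J(t;\mu_{h+1})&\ge J(t;\mathcal QD_{\lambda_h}\nu_h)\\
&\ge J(t;D_{\lambda_h}\nu_{h+1})+c\lambda_h^2(1-\lambda_h^2)\\
&\ge J(t;D_{\lambda_{h+1}}\nu_{h+1}).
\end{aligned}
$$

This proves the claim. Applying (c) with $\lambda'=1$, we obtain

$$
0\le J(t;\nu_h)-J(t;\mu_h)\le\frac{1-\lambda_h^2}{\eta}\longrightarrow0,\qquad|t|\le\theta . \tag{5}
$$

Hence $\mu_h\to\mu^*$ by (d).

*The case $\theta=0$.* Here $\mathcal Q\mu=\mu_s$ for every $\mu$.

*The case $\theta=1$.* Let $T$ be a Galton–Watson tree with offspring law $P_d$ and generation sizes $N_0,N_1,\dots$. By (2), $\mu_h$ is the law of a sum $\Sigma_h$ of $N_0+\dots+N_{h-1}$ samples from $\mu_s$ and $N_h$ samples from $\mu$, all independent given $T$. If $T$ is finite, $\Sigma_h$ is eventually a sum of $|T|$ samples from $\mu_s$.

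By (1), $b(\mu):=\mathbb Ee^{-R/2}=\mathbb E\sqrt{1-X^2}$, which is less than $1$ for non-trivial $\mu$. Almost surely on the event that $T$ is infinite,

$$
\mathbb E[e^{-\Sigma_h/2}\mid T]=b(\mu_s)^{N_0+\dots+N_{h-1}}\,b(\mu)^{N_h}\longrightarrow0 .
$$

Indeed, if $\mu_s\neq\delta_0$, the first factor is at most $b(\mu_s)^h$. If $\mu_s=\delta_0$, then $P_d(1)<1$ by hypothesis, and it is classical that then $N_h\to\infty$ a.s. on survival [11, Section 5.1]. So $\mu_h$ converges to the law of a sum of $|T|$ samples from $\mu_s$, read as $+\infty$ when $T$ is infinite. This law does not depend on $\mu$. ∎

### A. Comparison to the method of [1]

The degradation order used in [1] is tested by the curves $t\mapsto\mathbb E\max\{|X|,t\}$. Their kernel is piecewise linear, so the two sides of the stringy tree lemma can agree on whole intervals of $t$. Much of the proof in [1] consists of following these intervals through convolutions. Small degrees need separate arguments and several BP steps, and surveys need a second analysis.

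The kernel $x^2/(1+tx)$ is strictly convex in $x$. One BP step now produces a gap at every $t$, so there are no intervals to follow. Since the gap is explicit, the single recursion (4) gives both uniqueness and convergence.

## III. Technical details

Let $X,Y$ be independent magnetizations of symmetric distributions $\mu,\tau$. By (3),

$$
J(t;\mu*\tau)=\mathbb E\Big[(1+XY)\frac{W^2}{1+tW}\Big]=\mathbb E\,\frac{(X+Y)^2}{1+XY+t(X+Y)} . \tag{6}
$$

We draw two consequences from this formula. The first comes from the chain rule for Fisher information.

**Proposition 5.** *Let $\varepsilon\ge0$. If $J(t;\mu)\ge J(t;\nu)+\varepsilon$ for all $|t|<1$, then*

$$
J(t;\mu*\tau)\ge J(t;\nu*\tau)+\varepsilon\,\mathbb E[(1-Y^2)^2]\qquad\text{for all }|t|<1 .
$$

*Proof.* Condition on $Y=y$ in (6). If $|y|=1$, then $W=y$ whenever $1+Xy\ne0$, so the conditional expectation is $y^2/(1+ty)$. If $|y|<1$, put

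$$
s=\frac{t+y}{1+ty}\in(-1,1),\qquad k=1-sy=\frac{1-y^2}{1+ty}.
$$

The last denominator in (6) equals $(1+ty)(1+sX)$, and $X+y=y(1+sX)+kX$. Since $\mathbb EX=0$, expanding the square gives $\mathbb E[(X+y)^2/(1+sX)]=y^2+k^2J(s;\mu)$. Therefore

$$
J(t;\mu*\tau)=J(t;\tau)+\mathbb E\Big[\frac{(1-Y^2)^2}{(1+tY)^3}\,J\Big(\frac{t+Y}{1+tY};\mu\Big);\ |Y|<1\Big].
$$

Subtract the same identity for $\nu$. The difference is at least $\varepsilon\,\mathbb E[(1-Y^2)^2(1+tY)^{-3}]$. The result follows because $Y$ is even and $(1+ty)^{-3}+(1-ty)^{-3}\ge2$. ∎

The second consequence is the stringy tree inequality with a gap. Put $v(\mu)=\mathbb E[X^2(1-X^2)]$.

**Proposition 6.** *Suppose $|Y|<1$ a.s. For all $\lambda\in[0,1]$ and $|t|<1$,*

$$
J(t;D_\lambda\mu*D_\lambda\tau)-J(t;D_\lambda(\mu*\tau))\ \ge\ 2\lambda^2(1-\lambda^2)\,v(\mu)\,v(\tau).
$$

*Proof.* Put $u=\lambda t$ and consider the positive random variables

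$$
A'=1+\lambda^2XY+u(X+Y),\qquad A=1+XY+u(X+Y)=(1+XY)(1+uW).
$$

By (6) and (b), the left side equals $\lambda^2\,\mathbb E[(X+Y)^2(1/A'-1/A)]$. Convexity of $1/x$ gives

$$
\frac1{A'}-\frac1A\ge\frac{A-A'}{A^2}=\frac{(1-\lambda^2)XY}{A^2}.
$$

The left side is thus at least $\lambda^2(1-\lambda^2)$ times

$$
\mathbb E\,\frac{XY\,W^2}{(1+uW)^2}=\sum_{j\ge1}(2j-1)\,u^{2j-2}\;\mathbb E[XY\,W^{2j}]. \tag{7}
$$

The expansion converges uniformly because $|uW|\le|t|<1$. Odd powers of $W$ drop out by the symmetry $(X,Y)\mapsto(-X,-Y)$.

Given $|X|=x$ and $|Y|=y$, the mean of $XY\,W^{2j}$ is $\frac{xy}2(w_+^{2j}-w_-^{2j})$, where $w_\pm=(x\pm y)/(1\pm xy)$. Moreover,

$$
w_+^2-w_-^2=\frac{4xy(1-x^2)(1-y^2)}{(1-x^2y^2)^2}\ \ge\ 4xy(1-x^2)(1-y^2)\ \ge\ 0 .
$$

So every term of (7) is non-negative, and the first is at least $2v(\mu)v(\tau)$. ∎

### A. Proof of Proposition 3

If $\nu\preceq\mu$, then (b) gives $J(t;D_\theta\nu)\le J(t;D_\theta\mu)$ for all $|t|<1$. In each term of (2), replace the factors $D_\theta\nu$ by $D_\theta\mu$ one at a time. By Proposition 5 with $\varepsilon=0$, no replacement decreases the Fisher curve. ∎

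### B. Proof of Theorem 4

Let $\alpha=D_\theta\mu$, and define

$$
\rho_n=\mu_s*\alpha^{*n},\qquad \rho_n'=\mu_s*(D_\lambda\alpha)^{*n},\qquad g_n=\inf_{|t|<1}\big[J(t;\rho_n')-J(t;D_\lambda\rho_n)\big].
$$

Since $D_\lambda$ and $D_\theta$ commute, (2) gives

$$
J(t;\mathcal QD_\lambda\mu)-J(t;D_\lambda\mathcal Q\mu)\ge\sum_{n\ge0}P_d(n)\,g_n. \tag{8}
$$

By (b) and (a), $g_0\ge(1-\lambda^2)m(\mu_s)\ge0$. The magnetizations of $\alpha$ and $D_\lambda\alpha$ are bounded by $\theta$. Hence, if $g_n\ge0$, Propositions 5 and 6 give

$$
J(t;\rho'_{n+1})\ \ge\ J(t;D_\lambda\rho_n*D_\lambda\alpha)+\eta g_n\ \ge\ J(t;D_\lambda\rho_{n+1})+\eta g_n .
$$

By induction, $g_{n+1}\ge\eta g_n\ge0$ for all $n$.

If $\mu_s\ne\delta_0$, insert $g_n\ge\eta^n(1-\lambda^2)m(\mu_s)$ into (8) and use $\lambda^2\le1$.

If $\mu_s=\delta_0$, then $\rho_2=\alpha*\alpha$, and Proposition 6 gives $g_2\ge2\lambda^2(1-\lambda^2)v(\alpha)^2$. Since $v(\alpha)\ge\theta^2(1-\theta^2)m(\mu)$, we get

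$$
g_n\ge\eta^{n-2}g_2\ge\eta^n\theta^4m(\mu)^2\,\lambda^2(1-\lambda^2)\qquad(n\ge2).
$$

Inserting this into (8) completes the proof. ∎

## IV. Implications

The contraction in [1] is strict but comes with no rate. The recursion (4) supplies one.

**Corollary 7.** *Suppose $0<\theta<1$ and the limit $\mu^*$ is non-trivial. Put $\gamma=\eta\,c(\mu^*)>0$. For every non-trivial symmetric $\mu$ and every $h\ge0$,*

$$
\sup_{|t|\le\theta}\big|J(t;\mathcal Q^h\mu)-J(t;\mu^*)\big|\le\frac{(1+\gamma)^{-h}}{\eta^2\min\{m(\mu),m(\mu^*)\}} .
$$

*Proof.* If $a\in(0,1)$ and $a'=a+\gamma a(1-a)$, then

$$
\frac{1-a'}{a'}=\frac{1-a}{a}\cdot\frac{1-\gamma a}{1-\gamma a+\gamma}\le\frac1{1+\gamma}\cdot\frac{1-a}a .
$$

Thus (4) gives $1-\lambda_h^2\le(1+\gamma)^{-h}/(\eta\,m(\mu))$. Apply (5) to the orbit of $\mu$ and to the constant orbit of $\mu^*$. Both curves lie below $J(\cdot\,;\nu_h)$, and each is within the stated distance of it. ∎

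At $t=0$, the quantity $1-J(0;\mathcal Q^h\mu)$ is the minimum mean square error for the root spin in the broadcast model of depth $h$, with surveys $\mu_s$ and leaf channel $\mu$. Under the hypotheses of Corollary 7, the effect of leaf noise on this error therefore decays exponentially in the depth.

## References

[1] Q. Yu and Y. Polyanskiy, "Ising model on locally tree-like graphs: Uniqueness of solutions to cavity equations," arXiv:2211.15242, 2022.

[2] E. Mossel, J. Neeman, and A. Sly, "Belief propagation, robust reconstruction and optimal recovery of block models," *Ann. Appl. Probab.*, vol. 26, no. 4, pp. 2211–2256, 2016.

[3] E. Abbe, E. Cornacchia, Y. Gu, and Y. Polyanskiy, "Stochastic block model entropy and broadcasting on trees with survey," arXiv:2101.12601, 2021.

[4] Y. Gu and Y. Polyanskiy, "Uniqueness of BP fixed point for the Potts model and applications to community detection," arXiv:2303.14688, 2023.

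[5] S. B. Hopkins, Y. Hua, S. Mohanty, A. Rajaraman, and D. Steurer, "Optimal robust community detection," arXiv:2611.25157, 2026.

[6] M. A. Krasnosel'skii, *Positive Solutions of Operator Equations*. Noordhoff, 1964.

[7] W. Evans, C. Kenyon, Y. Peres, and L. J. Schulman, "Broadcasting on trees and the Ising model," *Ann. Appl. Probab.*, vol. 10, no. 2, pp. 410–433, 2000.

[8] A. Makur and Y. Polyanskiy, "Comparison of channels: Criteria for domination by a symmetric channel," arXiv:1609.06877, 2016.

[9] H. Roozbehani and Y. Polyanskiy, "Low density majority codes and the problem of graceful degradation," arXiv:1911.12263, 2019.

[10] Y. Gu, H. Roozbehani, and Y. Polyanskiy, "Broadcasting on trees near criticality," arXiv:2005.07801, 2020.

[11] R. Lyons and Y. Peres, *Probability on Trees and Networks*. Cambridge University Press, 2016.
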